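\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1.3in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\e}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fc}{\F_{\mathrm c}}
\newcommand{\Floc}{\F_{\mathrm{loc}}}
\newcommand{\esym}{\e_t^{\mathrm{sym}}}
\newcommand{\esk}{\e_t^{\mathrm{skew}}}
\newcommand{\es}{\e_t^{\mathrm s}}
\newcommand{\eo}{\e_t^{\circ}}

\title[The strong parabolic Harnack inequality]{The strong parabolic Harnack inequality on non-geodesic metric measure Dirichlet spaces}
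\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the strong parabolic Harnack inequality holds on a metric measure Dirichlet space with precompact balls if and only if the balls are connected and volume doubling, the weak Poincar\'e inequality and a capacity upper bound hold. We prove the inequality for time-dependent non-symmetric forms, with optimal dependence on the ellipticity constant. Lierl conjectured that the strong Harnack inequality implies the strong Poincar\'e inequality. We give a counterexample in which the latter fails on every ball, and we prove that the conjecture becomes true after an arbitrarily small bi-Lipschitz change of the metric.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the work of Grigor'yan \cite{Gri91}, Saloff-Coste \cite{SC92} and Sturm \cite{Stu96}, the parabolic Harnack inequality with Gaussian scaling is equivalent to volume doubling and the Poincar\'e inequality. For the time-space scalings $\Psi$ that occur on fractals, a third condition is needed. This was first a cutoff Sobolev inequality \cite{BBK06,GHL15}. Eriksson-Bique \cite{EB26} recently proved that a capacity upper bound suffices.

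When the metric is not geodesic, these results characterize only the \emph{weak} parabolic Harnack inequality. To explain the difference, let $B=B(x,r)$, $\delta B=B(x,\delta r)$, $a\in\R$, and
\begin{equation}\label{eq:cyl}
\begin{gathered}
Q=(a,a+\Psi(r))\times B,\\
Q^-=(a+\tau_1\Psi(r),a+\tau_2\Psi(r))\times\delta B,\qquad
Q^+=(a+\tau_3\Psi(r),a+\tau_4\Psi(r))\times\delta B .
\end{gathered}
\end{equation}
The weak inequality bounds $\sup_{Q^-}u/\inf_{Q^+}u$, for non-negative solutions in $Q$, for one choice of $0<\delta<1$ and $0<\tau_1<\tau_2<\tau_3<\tau_4\le1$. The \emph{strong} inequality PHI($\Psi$) does so for every choice. Barlow, Grigor'yan and Kumagai \cite{BGK12} showed that the two agree on geodesic spaces and differ in general.

Lierl \cite[Theorem 5.3]{L} derived PHI($\Psi$), for time-dependent non-symmetric forms, from volume doubling (VD), a cutoff Sobolev inequality, and the \emph{strong} Poincar\'e inequality PI($\Psi$), in which the same ball appears on both sides. She conjectured that PHI($\Psi$) in turn implies PI($\Psi$) \cite[Section 5.3]{L}. Her hypotheses would then be necessary.

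We have three main results. The first, Theorem \ref{thm:PHI}, improves Lierl's theorem. The strong Poincar\'e inequality is replaced by the weak one, wPI($\Psi$), together with connectedness of balls. The second of her two quantitative assumptions on the forms, which concerns $\log f$, is removed. The conclusion takes the form
\[
\sup_{Q^-}u\le e^{C\Lambda}\inf_{Q^+}u,
\]
where $\Lambda$ is the ellipticity constant. This is the bound that Moser \cite{Mos71} obtained in Euclidean space. It is optimal on every non-trivial space that satisfies PHI($\Psi$), whatever the scaling $\Psi$ (Proposition \ref{prop:sharp}). As in \cite{L}, the hypotheses are local.

The second result, Theorem \ref{thm:char}, shows that the new geometric hypotheses are the right ones. If balls are precompact, then
\[
\mathrm{PHI}(\Psi)\iff \mathrm{VD}+\mathrm{wPI}(\Psi)+\mathrm{Cap}(\Psi)+\text{all balls are connected}.
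\]

The third result settles Lierl's conjecture. The conjecture is false: there are translation invariant metrics on $\R^3$, arbitrarily close to the Euclidean one, for which the Laplacian satisfies the strong Harnack inequality while \emph{no} ball supports a Poincar\'e inequality (Theorem \ref{thm:example}). However, it fails only at an endpoint. PHI($\Psi$) implies the Poincar\'e inequality with every dilation factor $A>1$. It also implies PI($\Psi$) for some metric $d'$ with $d\le d'\le(1+\epsilon)d$, for every $\epsilon>0$. This comes from Theorem \ref{thm:metric}, which is a substitute for Jerison's theorem \cite{Jer86} on spaces that need not contain any rectifiable curve.

Our proof of the Harnack inequality uses Moser's scheme with small exponents \cite{Mos71}, the lemma of Bombieri and Giusti \cite{BG72}, and the framework of \cite{LSC,L}. Two further ingredients are needed. One is a weighted Poincar\'e inequality whose left-hand side carries a larger weight than its right-hand side. This gain makes the assumption on $\log f$ unnecessary. The other is a regularization of the logarithm that keeps the exponent linear in $\Lambda$ when constants are not solutions. We rely on \cite{EB26} to pass from the capacity bound to cutoff functions. For a single symmetric form, and without the sharp constant, one can also get from the weak to the strong Harnack inequality by chaining in connected balls.

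\medskip
\textbf{Structure of the paper.}
Section \ref{sec:forms} states the assumptions and compares them with those of \cite{L}. Section \ref{sec:PI} contains the Poincar\'e inequalities and the change of metric. Section \ref{sec:Moser} proves mean value estimates. The Harnack inequality, its characterization and its sharpness are in Section \ref{sec:PHI}. The counterexample is constructed in Section \ref{sec:example}.

\section{Geometric conditions and non-symmetric forms}\label{sec:forms}

\subsection{The reference form}
Let $(X,d)$ be a locally compact separable metric space, $\mu$ a Radon measure of full support, and $(\e^*,\F)$ a symmetric strongly local regular Dirichlet form on $L^2(X,\mu)$; see \cite{FOT}. We write $\|f\|_\F^2=\e^*(f,f)+\int f^2d\mu$. The energy measure $\Gamma(f)=\Gamma(f,f)$ has total mass $\e^*(f,f)$. For open $U$, the space $\Fc(U)$ consists of the functions in $\F$ with compact support in $U$, its closure is $\F^0(U)$, and $\Floc(U)$ is the local domain. We always use quasi-continuous versions. Suprema and infima of functions are essential ones.

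Fix an increasing homeomorphism $\Psi$ of $[0,\infty)$ and $2\le\beta_1\le\beta_2$ such that
\begin{equation}\label{eq:beta}
C_\Psi^{-1}(R/s)^{\beta_1}\le\Psi(R)/\Psi(s)\le C_\Psi(R/s)^{\beta_2},\qquad 0<s\le R.
\end{equation}
Balls are open, $V(y,s)=\mu(B(y,s))$, $f_D$ is the mean of $f$ over $D$, and $D^s=\{y:d(y,D)<s\}$. A \emph{cutoff function} for $B(y,s)$ is a $\psi\in\Fc(B(y,2s))$ with $0\le\psi\le1$ and $\psi=1$ on $B(y,s)$.

\begin{definition}
We consider the following conditions on a ball $B(y,s)$.
\begin{itemize}
\item VD: $V(y,2s)\le C_{\rm VD}V(y,s)<\infty$, where $C_{\rm VD}\ge2$.
\item wPI($\Psi$), with dilation $A\ge1$: for all $f\in\F$,
\[
\int_{B(y,s)}|f-f_{B(y,s)}|^2d\mu\le C_{\rm PI}\Psi(s)\,\Gamma(f)(B(y,As)).
\]
The case $A=1$ is called PI($\Psi$).
\item Cap($\Psi$): there is a continuous cutoff function with $\e^*(\psi,\psi)\le C V(y,s)/\Psi(s)$.
\item Conn: $B(y,s)$ is connected.
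\end{itemize}
A condition holds \emph{on $X$} if it holds for all balls with the same constants. It holds \emph{around} $B=B(x,r)$ if $B$ is precompact and it holds, with the same constants, for all $y\in B$ and $0<s\le r$.
\end{definition}

If VD holds around $B$ and $\nu=\log_2C_{\rm VD}$, then
\begin{equation}\label{eq:vol}
\mu(B\cap B(y,S))\le C(S/s)^\nu V(y,s),\qquad y\in B,\quad 0<s\le S\wedge r .
\end{equation}
An \emph{$s$-net} of a set is a maximal $s$-separated subset. If the balls of radius $s/2$ about the net points lie in $B$, then \eqref{eq:vol} shows that a ball of radius $Ls$, $L\ge1$, contains at most $CL^\nu$ net points. We use this bounded overlap without further mention.

\begin{lemma}\label{lem:conn}
\begin{enumerate}
\item[(i)] Let $B(y,s)$ be precompact. Suppose that for each $s'<s$ there is $s''\in[s',s)$ such that every $f\in\F$ with $\Gamma(f)(B(y,s''))=0$ is a.e.\ constant on $B(y,s')$. Then $B(y,s)$ is connected.
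\item[(ii)] If all balls are precompact and {\rm wPI($\Psi$)} holds on $X$, then there is a metric $\hat d$ with connected balls such that $d\le\hat d\le2Ad$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given two disjoint compact sets, regularity provides $f\in\F$ equal to $1$ near the first and to $0$ near the second. Then $\Gamma(f)$ vanishes on their union.

(i) Suppose $B(y,s)$ splits into two non-empty open sets. Choose $s'$ so that $B(y,s')$ meets both, and apply this remark to the two parts of the closure of $B(y,s'')$. This contradicts the hypothesis.

(ii) Let $d(y,z)<s$. If $y$ and $z$ were in different components of the compact set $\{d(y,\cdot)\le As\}$, that set would split into two compact parts separating them, contradicting wPI($\Psi$). Hence the usual diameter metric $\hat d(y,z)=\inf\{\operatorname{diam}E: y,z\in E,\ E\text{ connected}\}$ is at most $2Ad(y,z)$. Its balls are connected, since $\hat d(y,\cdot)\le\operatorname{diam}E$ on each such $E$.
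\end{proof}

\subsection{Cutoff Sobolev inequalities}
We quote \cite[Theorem 1.4]{EB26}, in the equivalent form given in the introduction of that paper. \emph{Suppose that balls are precompact and that {\rm VD, wPI($\Psi$), Cap($\Psi$)} hold on $X$ with $\Psi(s)=s^\beta$. Then there are $C,A'$ such that for each $B(y,s)$ there is $\psi\in\Fc(B(y,A's))$ with $0\le\psi\le1$, $\psi=1$ on $B(y,s)$, and}
\begin{equation}\label{eq:EB}
\int f^2d\Gamma(\psi)\le C\,\Gamma(f)(B(y,A's))+\frac C{\Psi(s)}\int_{B(y,A's)}f^2d\mu,\qquad f\in\F .
\end{equation}
The same holds for general $\Psi$. Indeed, $\omega(R)=\inf_{s>0}\Psi(s)^{1/\beta_2}(1+R/s)$ is concave, and it is comparable to $\Psi^{1/\beta_2}$ by \eqref{eq:beta}. So the theorem applies to the metric $\omega\circ d$ with $\beta=\beta_2$.

The next lemma is the self-improvement argument of \cite[Lemma 5.1]{AB15} and \cite[Lemma 2.3]{L}.

\begin{lemma}\label{lem:CS}
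Suppose that balls are precompact and {\rm VD, wPI($\Psi$), Cap($\Psi$)} hold on $X$. There is $C_0$ such that, for every $\epsilon\in(0,1)$, every ball $B(y,s)$ has a cutoff function with
\begin{equation}\label{eq:CS}
\int f^2d\Gamma(\psi)\le\epsilon\int\psi^2d\Gamma(f)+\frac{C_0\epsilon^{1-\beta_2/2}}{\Psi(s)}\int_{B(y,2s)}f^2d\mu,\qquad f\in\F .
\end{equation}
\end{lemma}

\begin{proof}
For $b\in(\frac12,1)$, put $h_n=\frac s2(1-b^{1/\beta_2})b^{n/\beta_2}$, $R_0=s$, $R_{n+1}=R_n+h_n$, and $U_n=B(y,R_{n+1})\setminus B(y,R_n)$. Let $\psi_n$ be the maximum of the functions in \eqref{eq:EB} for the balls $B(z,h_n/(4A'))$, where $z$ runs through an $h_n/(4A')$-net of $B(y,R_n+h_n/2)$. Only those $z$ with $B(z,h_n/4)\not\subset B(y,R_n+h_n/2)$ contribute to $\Gamma(\psi_n)$, and for them $B(z,h_n/4)\subset U_n$. Thus $\Gamma(\psi_n)$ is carried by $U_n$, and
\[
\int f^2d\Gamma(\psi_n)\le C\Gamma(f)(U_n)+\frac{C(1-b)^{-\beta_2}b^{-n}}{\Psi(s)}\int_{U_n}f^2d\mu .
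\]
Hence $\psi=(1-b)\sum_{n\ge0}b^n\psi_n$ converges in $\F$, and $\Gamma(\psi)=(1-b)^2\sum b^{2n}\Gamma(\psi_n)$. Since $\psi\ge b^{n+1}$ on $U_n$, it suffices to take $1-b=c\sqrt\epsilon$ with $c$ small.
\end{proof}

\subsection{Assumptions on the forms}
Let $\e_t$, $t\in\R$, be bilinear forms on $\F$, with symmetric and skew-symmetric parts $\esym$ and $\esk$. Fix $\Lambda\ge1$.

\begin{assumption}\label{as:1}
\begin{enumerate}
\item[(i)] The map $t\mapsto\e_t(f,g)$ is measurable, $|\e_t(f,g)|\le C_*\|f\|_\F\|g\|_\F$, and $\e_t(f,g)=0$ if $f,g$ have disjoint compact supports.
\item[(ii)] The form $\es(f,g)=\esym(f,g)-\esym(fg,1)$ extends from $\Fc(X)\cap L^\infty$ to a strongly local regular Dirichlet form on $\F$. Its energy measure satisfies $\Lambda^{-1}\Gamma(f)\le\Gamma_t(f)\le C_*\Gamma(f)$.
\item[(iii)] For $f,g,h\in\Fc(X)\cap L^\infty$,
\[
\esk(fh,g)+\esk(hg,f)+\esk(gf,h)=\esk(fgh,1).
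\]
\end{enumerate}
\end{assumption}

By (i), $\e_t(f,g)$ is defined whenever one argument is in $\Floc(U)$ and the other is in $\Fc(U)$. None of our estimates depends on $C_*$. Put
\[
\eo(f,g)=\e_t(f,g)-\e_t(1,fg)=\es(f,g)+\esk(f,g)+\esk(fg,1).
\]
Then $\eo(1,\cdot)=0$, and (ii) and (iii) give
\begin{equation}\label{eq:Leib}
\eo(fh,g)=\eo(f,hg)+\eo(h,fg)-2\int g\,d\Gamma_t(f,h).
\end{equation}
For bounded $u\in\Floc(U)$, bounded $\phi\in\Fc(U)$ and $H\in\mathcal C^2(\R)$, it follows that
\begin{equation}\label{eq:chain}
\e_t(u,H'(u)\phi)=\eo(H(u),\phi)+\int\phi H''(u)\,d\Gamma_t(u)+\e_t(1,uH'(u)\phi).
\end{equation}
For monomials this follows from \eqref{eq:Leib} by induction. The general case follows by polynomial approximation in $\mathcal C^2$.

\begin{assumption}[for the ball $B(y,s)$, with constants $K,N\ge1$]\label{as:2}
For every $\epsilon\in(0,1)$ there is a cutoff function $\psi$ for $B(y,s)$ such that multiplication by $\psi$ is bounded on $\F$ and, for all $t$ and all $0\le f\in\F\cap L^\infty$,
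\[
|\eo(f^2,\psi^2)|+\frac1\Lambda|\e_t(1,f^2\psi^2)|\le\epsilon\Lambda\int\psi^2d\Gamma_t(f)+\frac{K\epsilon^{-N}}{\Psi(s)}\int_{B(y,2s)}f^2d\mu .
\]
\end{assumption}

\begin{lemma}\label{lem:compare}
Suppose that Assumption \ref{as:1} holds and $\Gamma_t\le\Lambda\Gamma$. Suppose that for each $\epsilon\in(0,1)$ some cutoff function for $B(y,s)$ satisfies \eqref{eq:CS} and, for all $t$ and $0\le f\in\F\cap L^\infty$,
\begin{multline}\label{eq:Lierl}
|\esym(f^2\psi^2,1)|+|\esk(f^2\psi^2,1)|+|\esk(f,f\psi^2)|\\
\le K'\epsilon^{1/2}\int\psi^2d\Gamma(f)+\frac{K'\epsilon^{(1-\beta_2)/2}}{\Psi(s)}\int_{B(y,2s)}f^2d\mu .
\end{multline}
Then Assumption \ref{as:2} holds with $N=\beta_2-1$ and with $K$ depending only on $C_0,K',\beta_2$.
\end{lemma}

\begin{proof}
Multiplication by $\psi$ is bounded by \eqref{eq:CS}. By \eqref{eq:Leib},
\[
\eo(f^2,\psi^2)=4\int f\psi\,d\Gamma_t(f,\psi)+2\esk(f,f\psi^2)+2\esk(f^2\psi^2,1).
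\]
The first term is at most $\frac\epsilon4\Lambda\int\psi^2d\Gamma_t(f)+\frac{16}\epsilon\int f^2d\Gamma(\psi)$ in absolute value. The other two, together with $|\e_t(1,f^2\psi^2)|$, contribute at most three times the left side of \eqref{eq:Lierl}. Now use the cutoff function with parameter $(\epsilon/(12+12K'))^2$, and $\Gamma\le\Lambda\Gamma_t$.
\end{proof}

\begin{remark}\label{rem:Lierl}
The hypotheses of \cite[Theorem 5.3]{L} imply Assumption \ref{as:1}, with $\Lambda$ equal to the ellipticity constant $C_{10}$ of that paper. Around each ball to which that theorem applies, they also imply VD, wPI($\Psi$), Conn and Assumption \ref{as:2}, with $K,N$ independent of $C_{10}$.

Indeed, Conn follows from PI($\Psi$) by Lemma \ref{lem:conn}(i). Inequality \eqref{eq:Lierl} is the first quantitative assumption of \cite[Section 2.5]{L}, so Lemma \ref{lem:compare} applies. Assumption \ref{as:1} is contained in \cite[Section 2.4]{L}, except that the product rule (iii) is required there only on a core $\mathcal D$. To extend it, call its left side $\mathcal T(f,h,g)$. On $\mathcal D$ we have $\mathcal T(f\chi,h\chi,g)=\mathcal T(fgh,\chi,\chi)$. This identity extends to $\F\cap L^\infty$ by bounded approximation. Taking $\chi=1$ near the supports of $f,g,h$ gives (iii).
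\end{remark}

\section{Poincar\'e and Sobolev inequalities}\label{sec:PI}

\subsection{Chains and a weighted Poincar\'e inequality}
We start with a version of the chaining argument for John domains (cf.\ \cite{HK00}) which records where the energy is used at each scale.

\begin{lemma}\label{lem:john}
Suppose {\rm VD} and {\rm wPI($\Psi$)} hold around $B=B(x,r)$. Let $0<\rho\le r$, $\rho_j=2^{-j}\rho$, $L\ge1$, and let $D,\Omega_0,\Omega_1,\dots$ be open subsets of $B$. Suppose that for each $y\in D$ there are connected sets $E_j$, $j\ge0$, such that
\[
x\in E_0,\qquad E_j\cap E_{j+1}\ne\emptyset,\qquad E_j\subset B(y,L\rho_j),\qquad E_j^{\rho_j}\subset\Omega_j .
\]
Then, for $f\in\F$ and $c_f=f_{B(x,\rho/(2A))}$,
\[
\|f-c_f\|_{L^2(D)}\le C\sum_{j\ge0}\big(\Psi(\rho_j)\,\Gamma(f)(\Omega_j)\big)^{1/2},
\]
where $C$ depends only on $L,A,C_{\rm VD},C_{\rm PI}$.
\end{lemma}

\begin{proof}
Both sides are continuous on $\F$, so we may assume that $f$ is continuous. Put $s_j=\rho_j/(2A)$ and
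\[
g_j(y)^2=\Psi(\rho_j)\int_{\Omega_j\cap B(y,(L+1)\rho_j)}\frac{d\Gamma(f)(\xi)}{\mu(B\cap B(\xi,(L+1)\rho_j))}.
\]
By Fubini's theorem, $\int_Bg_j^2d\mu\le\Psi(\rho_j)\Gamma(f)(\Omega_j)$.

Fix $y\in D$, and choose $y_0=x$ and $y_{j+1}\in E_j\cap E_{j+1}$. The set $E_j$ is connected and has an $s_j/2$-net with at most $C$ points. So $y_j$ and $y_{j+1}$ are joined by at most $C$ points of $E_j$ with consecutive distances less than $s_j$. Let $z,z'\in E_j$ with $d(z,z')<s_j$, and let $B'$ be $B(z',s_j)$ or $B(z',s_{j+1})$. By wPI($\Psi$) and \eqref{eq:vol},
\[
|f_{B'}-f_{B(z,2s_j)}|^2\le C\Psi(\rho_j)\frac{\Gamma(f)(B(z,\rho_j))}{V(z,s_j)}\le Cg_j(y)^2 .
\]
Therefore $|f_{B(y_j,s_j)}-f_{B(y_{j+1},s_{j+1})}|\le Cg_j(y)$. Since $y_j\to y$, we get $|f(y)-c_f|\le C\sum_jg_j(y)$. Minkowski's inequality finishes the proof.
\end{proof}

Given $B=B(x,r)$ and $\delta\in(0,1)$, set
\begin{equation}\label{eq:Dk}
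\rho_k=2^{-k-2}(1-\delta)r,\qquad D_0=\delta B,\qquad D_{k+1}=D_k^{\rho_k},\qquad b=2^{-2-\beta_2}.
\end{equation}
All the $D_k$ lie in $B(x,(1+\delta)r/2)$.

\begin{proposition}\label{prop:wPI}
Suppose {\rm VD, wPI($\Psi$)} and {\rm Conn} hold around $B$. Then, for all $f\in\F$ and $c_f=f_{B(x,\rho_0/(2A))}$,
\[
\sum_{k\ge0}\frac{b^k}{\Psi(\rho_k)}\int_{D_{k+1}}|f-c_f|^2d\mu\le C\sum_{k\ge0}b^k\,\Gamma(f)(D_k).
\]
Here $C$ depends only on $\delta$ and the constants in \eqref{eq:beta}, {\rm VD} and {\rm wPI($\Psi$)}.
\end{proposition}

\begin{proof}
For $y\in D_k$, choose $z_k=y$ and, for $j<k$, points $z_j\in D_j$ with $d(z_j,z_{j+1})<\rho_j$. Put $E_0=\delta B$, $E_j=B(z_{j-1},\rho_{j-1})$ for $1\le j\le k$, and $E_j=\{y\}$ for $j>k$. Lemma \ref{lem:john} applies with $D=D_k$, $\Omega_j=D_{(j\wedge k)+1}$ and $L=8/(1-\delta)$. By \eqref{eq:beta}, the terms with $j>k$ sum to at most a constant times the term $j=k$. The Cauchy--Schwarz inequality with weights $2^{k-j}$ and \eqref{eq:beta} now give
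\[
\frac1{\Psi(\rho_k)}\int_{D_k}|f-c_f|^2d\mu\le C\sum_{j\le k}2^{(1+\beta_2)(k-j)}\Gamma(f)(D_{j+1}).
\]
Multiply by $b^k$, sum over $k$, and shift the indices.
\end{proof}

\subsection{The strong Poincar\'e inequality after a change of metric}
On a geodesic space, wPI($\Psi$) improves to PI($\Psi$) because balls are John domains. We construct a metric with John balls in the absence of geodesics. The construction is related in spirit to the successive neighborhoods in \cite{Raj21} and to the uniformized hyperbolic fillings of \cite{BBS22}.

\begin{theorem}\label{thm:metric}
Suppose that balls are precompact and {\rm VD} and {\rm wPI($\Psi$)} hold on $X$. Then {\rm PI($\Psi$)} holds for some metric $d'$ that is bi-Lipschitz equivalent to $d$. If {\rm Conn} holds on $X$, then for each $\epsilon>0$ one can achieve $d\le d'\le(1+\epsilon)d$.
\end{theorem}

\begin{proof}
VD and wPI($\Psi$) are bi-Lipschitz invariant, so by Lemma \ref{lem:conn}(ii) we may assume Conn. Choose $\gamma\in(0,\frac12]$ with $\frac{1+\gamma}{1-\gamma}\le1+\epsilon$. A \emph{chain} from $x$ to $y$ is a sequence of points $x_i$ and weights $r_i>0$, $i\in\Z$, with
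\[
d(x_{i-1},x_i)<r_i,\qquad\gamma\le\frac{r_{i+1}}{r_i}\le\frac1\gamma,\qquad\lim_{i\to-\infty}x_i=x,\qquad\lim_{i\to\infty}x_i=y .
\]
Let $d'(x,y)$ be the infimum of the cost $\sum_ir_i$. Clearly $d'$ is symmetric and $d'\ge d$. A single jump with weights $\gamma^{|i|}R$, where $R>d(x,y)$, shows that $d'\le\frac{1+\gamma}{1-\gamma}d\le3d$.

For the triangle inequality, take chains $(x_i,r_i)$ from $x$ to $y$ and $(x_i',r_i')$ from $y$ to $z$, both of finite cost. Stop the first at $x_n$ and start the second at $x'_{-n}$. Let $\sigma=2\max\{d(x_n,x'_{-n}),r_n,r'_{1-n}\}$. Insert steps of weights $\sigma\gamma^k,\dots,\sigma\gamma,\sigma,\sigma\gamma,\dots,\sigma\gamma^l$, moving only at the step of weight $\sigma$. Here $k,l$ are chosen so that the ratio condition holds at both ends. The added cost is at most $3\sigma$, which tends to $0$ as $n\to\infty$. Thus $d'$ is a metric.

Let $\Omega=\{d'(x,\cdot)<R\}\subset B(x,R)$, and let $y\in\Omega$. Increasing all weights by a common factor if necessary, choose a chain from $x$ to $y$ with cost in $(R/2,R)$. Put $t_i=\sum_{j\ge i}r_j$ and $U_i=B(x_{i-1},r_i)$. The set $U_i$ is connected, contains $x_{i-1}$ and $x_i$, and lies in $B(y,2t_i)$. Also $t_{i+1}\ge\gamma t_i$. We claim that
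\begin{equation}\label{eq:carrot}
B(z,\gamma t_i/4)\subset\Omega\qquad\text{for all }z\in U_i .
\end{equation}
Given $z'\in B(z,\gamma r_i)$, continue the chain after $x_{i-1}$ by $z,z',z',\dots$, with weights $r_i,\gamma r_i,\gamma^2r_i,\dots$. No weight has increased, so $B(z,\gamma r_i)\subset\Omega$. This proves \eqref{eq:carrot} if $r_i\ge t_i/4$. Otherwise, the same chain with $z'=z$ gives $d'(x,z)<R-t_i+2r_i<R-t_i/2$. Then $B(z,t_i/6)\subset\Omega$, and \eqref{eq:carrot} follows again.

Let $i_j=\max\{i:t_i>2^{-j-1}R\}$, and set
\[
E_0=\{x\}\cup\bigcup_{i\le i_0}U_i,\qquad E_j=\bigcup_{i_{j-1}\le i\le i_j}U_i\quad(j\ge1).
\]
These sets are connected, and consecutive ones meet. Each index $i$ occurring in $E_j$ satisfies $2^{-j-1}R<t_i\le2^{-j}R/\gamma$. By \eqref{eq:carrot}, Lemma \ref{lem:john} applies in $B(x,R)$ with $D=\Omega_j=\Omega$, $\rho=\gamma R/8$ and $L=16/\gamma^2$. It gives $\int_\Omega|f-f_\Omega|^2d\mu\le C\Psi(R)\Gamma(f)(\Omega)$, with $C$ independent of $x$ and $R$.
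\end{proof}

\subsection{A time-space Sobolev inequality}
For $B=B(x,r)$, we write from now on
\[
T=\Psi(r),\qquad d\bar\mu=\frac{dt\,d\mu}{T\mu(B)},\qquad\kappa=1+\frac{\beta_1}{2\nu}.
\]

\begin{lemma}\label{lem:Sob}
Suppose {\rm VD} and {\rm wPI($\Psi$)} hold around $B$. Let $0<\theta\le1$, let $D$ be open with $D'=D^{\theta r}\subset B$, and let $I$ be an interval of length at most $T$. Then, for $w\in L^2(I\to\F)$,
\[
\Big(\int_{I\times D}|w|^{2\kappa}d\bar\mu\Big)^{1/\kappa}\le\frac{C\theta^{-\nu}}{\mu(B)}\Big(\sup_{t\in I}\int_{D'}w^2d\mu+\int_I\Gamma(w)(D')\,dt\Big).
\]
\end{lemma}

\begin{proof}
Normalize the last bracket to equal $\mu(B)$. For $s\le\theta r/A$, take an $s$-net of $D$ and a Borel partition of $D$ into sets $D_z\subset B(z,s)$, indexed by the net. Let $w_s=w_{B(z,s)}$ on $D_z$. For a.e.\ $t$,
\begin{equation}\label{eq:pseudo}
\int_D|w-w_s|^2d\mu\le C\Psi(s)\Gamma(w)(D'),
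\end{equation}
and $|w_s|\le C_1(r/s)^{\nu/2}$ by \eqref{eq:vol}. For $\lambda\ge\lambda_0=2C_1(A/\theta)^{\nu/2}$, choose $s$ so that $\lambda=2C_1(r/s)^{\nu/2}$. Then
\[
\bar\mu\big((I\times D)\cap\{|w|>\lambda\}\big)\le C\lambda^{-2}(s/r)^{\beta_1}\le C\lambda^{-2-2\beta_1/\nu}.
\]
Integration in $\lambda$ gives $\int_{I\times D}|w|^{2\kappa}d\bar\mu\le\lambda_0^{2\kappa}+C$.
\end{proof}

\section{The Moser iteration}\label{sec:Moser}

In this section Assumption \ref{as:1} holds, and VD, wPI($\Psi$) and Assumption \ref{as:2} hold around $B=B(x,r)$. The constants $C,c,N_1,N_2$ depend only on
\begin{equation}\label{eq:data}
C_\Psi,\ \beta_1,\ \beta_2,\ C_{\rm VD},\ C_{\rm PI},\ A,\ K,\ N.
\end{equation}
In particular, they do not depend on $\Lambda$.

Let $D^s\Subset B$, $s\le r$, and $\epsilon\in(0,1)$. Sum the squares of the cutoff functions of Assumption \ref{as:2} for the balls $B(z,s/2)$, with $z$ in an $s/2$-net of $D$. We obtain a function $\phi\in\Fc(D^s)$ which multiplies $\F$ boundedly and satisfies $1_D\le\phi\le C$ and
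\begin{equation}\label{eq:phi}
|\eo(f^2,\phi)|+\frac1\Lambda|\e_t(1,f^2\phi)|\le\epsilon\Lambda\int\phi\,d\Gamma_t(f)+\frac{C\epsilon^{-N}}{\Psi(s)}\int_{D^s}f^2d\mu
\end{equation}
for all locally bounded $0\le f\in\Floc(B)$. We call $\phi$ a \emph{weight for} $(D,s,\epsilon)$.

\subsection{Local weak solutions}
We use the definition of \cite[Section 4.2]{L}. A function $u$ on $I\times B$ is a \emph{local weak solution} if the following holds for all $J\Subset I$ and open $U\Subset B$. On $J\times U$, the function $u$ agrees with an element of $L^2(I\to\F)$; the map $t\mapsto u(t)\in L^2(U)$ is continuous on $J$; and
\[
\int(u(t_2)-u(t_1))\phi\,d\mu+\int_{t_1}^{t_2}\e_t(u(t),\phi)\,dt=0,\qquad t_1,t_2\in J,\quad\phi\in\Fc(U).
\]
Below, $u\ge0$ is a local weak solution in $Q=(a,a+T)\times B$.

If $H\in\mathcal C^2([0,\infty))$ has bounded second derivative and $\phi$ is a weight, then $t\mapsto\int H(u)\phi\,d\mu$ is locally absolutely continuous, and
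\begin{equation}\label{eq:time}
\frac d{dt}\int H(u)\phi\,d\mu=-\e_t(u,H'(u)\phi).
\end{equation}
To see this, replace $u$ near the support of $\phi$ by a non-negative element of $L^2(I\to\F)$. Let $u_h$ and $\mathcal A_h$ be the Steklov averages of $u$ and of $\mathcal A(t)=\e_t(u(t),\cdot)\in\F'$. Then $\frac d{dt}\int H(u_h)\phi\,d\mu=-\langle\mathcal A_h,H'(u_h)\phi\rangle$. As $h\to0$, we have $\mathcal A_h\to\mathcal A$ in $L^2(J\to\F')$. The functions $H'(u_h)\phi$ are bounded in $L^2(J\to\F)$ and converge in $L^2$, hence weakly in $L^2(J\to\F)$, to $H'(u)\phi$. This proves \eqref{eq:time}.

\subsection{Estimates for functions of a solution}
For a cylinder $Z=(t_0,t_1)\times D$ with $D$ open, and $0<\theta\le1$, put
\[
Z^\theta=(t_0-\theta T,t_1+\theta T)\times D^{\theta r},\qquad Z^\theta_-=(t_0-\theta T,t_1)\times D^{\theta r}.
\]
Whenever one of these sets occurs in an estimate, it is assumed to be relatively compact in $Q$.

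\begin{lemma}\label{lem:RH}
Let $H\in\mathcal C^2([0,\infty))$ be positive, with $H''$ bounded. Suppose that for some $\varsigma\in\{1,-1\}$ and $P\ge1$,
\begin{equation}\label{eq:H}
\Lambda|\xi H'|\le PH,\qquad\Lambda(H')^2+\Lambda^3((\xi H')')^2\le\varsigma PHH''\qquad\text{for all }\xi\ge0 .
\end{equation}
Then
\[
\Big(\int_ZH(u)^\kappa d\bar\mu\Big)^{1/\kappa}\le C(P/\theta)^{N_1}\int_{Z^\theta}H(u)\,d\bar\mu .
\]
If $\varsigma=1$, then $Z^\theta$ may be replaced by $Z^\theta_-$.
\end{lemma}

\begin{proof}
Let $\phi$ be a weight for $(D^{\theta r/2},\theta r/2,\epsilon)$ with $\epsilon=1/(10P^2)$, and let $w=\sqrt{H(u)}$. Fix $t$, and suppose first that $u=u(t)$ is bounded. Put
\[
J=\varsigma\int\phi H''(u)\,d\Gamma_t(u),\qquad Y=\frac{C\epsilon^{-N}}{\Psi(\theta r/2)}\int_{D^{\theta r}}w^2d\mu,\qquad G=H+\frac{\Lambda\xi H'}{2P}.
\]
By \eqref{eq:H}, we have $H/2\le G\le3H/2$, and both $\Lambda\int\phi\,d\Gamma_t(w)$ and $\Lambda\int\phi\,d\Gamma_t(\sqrt{G(u)})$ are at most $PJ$. Since $\xi H'=2P\Lambda^{-1}(G-H)$, inequality \eqref{eq:phi} gives
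\[
|\eo(H(u),\phi)|\le\epsilon PJ+Y,\qquad|\e_t(1,uH'(u)\phi)|\le4\epsilon P^2J+5PY .
\]
By \eqref{eq:chain}, $\varsigma\e_t(u,H'(u)\phi)\ge J/2-6PY$. As $\Gamma\le\Lambda\Gamma_t$, we get
\begin{equation}\label{eq:energy}
\varsigma\,\e_t(u,H'(u)\phi)\ge\frac1{2P}\int\phi\,d\Gamma(w)-6PY .
\end{equation}
The equation has not been used so far. If $u(t)$ is unbounded, apply \eqref{eq:energy} to $u\wedge n$ and let $n\to\infty$. This is permitted because $u\wedge n\to u$ locally in $\F$, $H'(u\wedge n)\phi\to H'(u)\phi$ weakly in $\F$, and $\sqrt H$ is Lipschitz by \eqref{eq:H}.

By \eqref{eq:time}, for a.e.\ $t$,
\[
\varsigma\frac d{dt}\int\phi w^2d\mu+\frac1{2P}\int\phi\,d\Gamma(w)\le6PY .
\]
Multiply by a piecewise linear function of $t$ that equals $1$ on $[t_0,t_1]$ and vanishes at $t_0-\theta T$ if $\varsigma=1$, and at $t_1+\theta T$ if $\varsigma=-1$. Integrating from that endpoint gives
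\[
\sup_{t_0<t<t_1}\int\phi w^2d\mu+\int_{t_0}^{t_1}\!\!\int\phi\,d\Gamma(w)\,dt\le CP^{2N+2}\theta^{-\beta_2}\mu(B)\int_{Z^\theta}w^2d\bar\mu,
\]
with $Z_-^\theta$ in place of $Z^\theta$ if $\varsigma=1$. Now apply Lemma \ref{lem:Sob} with $\theta/2$.
\end{proof}

When $\e_t(1,\cdot)\ne0$, the usual regularization $\log(\xi+\eta)$ would cost extra powers of $\Lambda$. We average it over many values of $\eta$ instead. For $\eta>0$, let
\[
\ell(\xi)=\frac1{\Lambda^2}\int_0^{\Lambda^2}\log(\xi+\eta e^{-\sigma})\,d\sigma,\qquad v=e^{\ell(u)} .
\]
The function $\ell$ is smooth and concave on $[0,\infty)$, and
\begin{equation}\label{eq:ell}
\xi\le e^{\ell}\le\xi+\eta,\qquad0\le\xi\ell'\le1,\qquad(\ell')^2\le|\ell''|,\qquad\Lambda^2((\xi\ell')')^2\le8|\ell''| .
\end{equation}
The third inequality is Jensen's. For the fourth, put $z=\xi+\eta e^{-\Lambda^2}$. Direct integration gives $(\xi\ell')'=\Lambda^{-2}(z^{-1}-(\xi+\eta)^{-1})$. The range $\Lambda^2-1\le\sigma\le\Lambda^2$ alone contributes at least $(e\Lambda z)^{-2}$ to $|\ell''|$, and $e^2<8$.

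\subsection{Mean value estimates}

\begin{theorem}\label{thm:MV}
For $0<p\le1/\Lambda$ and $\eta>0$,
\[
\sup_Zu^p\le C\theta^{-N_2}\int_{Z^\theta}u^pd\bar\mu,\qquad\sup_Zv^{-p}\le C\theta^{-N_2}\int_{Z_-^\theta}v^{-p}d\bar\mu .
\]
In particular, $u$ is locally bounded.
\end{theorem}

\begin{proof}
Let $\Sigma=\{\kappa^{j+1/2}:j\in\Z\}$. Consider $q$ with $|q|\in\Sigma$, so that $|q-1|\ge c$. We check \eqref{eq:H} with $P=C(1+\Lambda|q|)^3$ for suitable approximations of $\xi^q$.

If $q<1$, let $H=e^{q\ell}$, with $\varsigma=1$ for $q<0$ and $\varsigma=-1$ for $q>0$. Then $H''=q(\ell''+q(\ell')^2)H$ is bounded. By \eqref{eq:ell},
\begin{gather*}
|\xi H'|\le|q|H,\qquad\varsigma H''\ge c|q||\ell''|H,\\
(H')^2\le q^2|\ell''|H^2,\qquad((\xi H')')^2\le(16\Lambda^{-2}q^2+2q^4)|\ell''|H^2 .
\end{gather*}
These inequalities give \eqref{eq:H}.

If $q>1$, let $\varsigma=1$ and $H(\xi)=F(\xi+\eta)$. Here $F(z)=z^q$ if $q\le2$. If $q>2$, define $F$ by $F(0)=F'(0)=0$ and $F''(z)=q(q-1)(z\wedge n)^{q-2}$. In both cases $H''$ is bounded, $zF'\le qF$, and $cF'\le zF''\le(q-1)F'$. Hence $(H')^2\le CqHH''$ and $0\le(\xi H')'\le qH'$, and \eqref{eq:H} follows.

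Apply Lemma \ref{lem:RH}. For $q>0$, let $n\to\infty$ and then $\eta\to0$. We obtain
\begin{equation}\label{eq:step}
\Big(\int_Zu^{q\kappa}d\bar\mu\Big)^{1/\kappa}\le C\Big(\frac{1+\Lambda|q|}\theta\Big)^{3N_1}\int_{Z^\theta}u^qd\bar\mu .
\end{equation}
For $q<0$, the same holds with $v$ and $Z_-^\theta$.

Let $p\in\Sigma$ with $p\le1/\Lambda$. Apply \eqref{eq:step} with $q=p\kappa^j$ to the cylinder $Z^{2^{-j-1}\theta}$, with margin $2^{-j-1}\theta$, for $j\ge0$. The constant at step $j$ is at most $C((2\kappa)^j/\theta)^{3N_1}$. The product of these constants, raised to the powers $\kappa^{-j}$, is at most $C\theta^{-3N_1\kappa/(\kappa-1)}$. This proves the first estimate for $p\in\Sigma$. For other $p$, use it for $p'\in\Sigma\cap(p/\kappa,p]$ and apply H\"older's inequality, noting that $\bar\mu(Q)=1$. The second estimate follows in the same way with $q=-p\kappa^j$.
\end{proof}

\section{The parabolic Harnack inequality}\label{sec:PHI}

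\subsection{The logarithmic estimate}
We keep the setting of Section \ref{sec:Moser} and the notation \eqref{eq:Dk}. We assume in addition that Conn holds around $B$. Constants may now depend on $\delta$.

\begin{lemma}\label{lem:log}
For $t_*\in(a,a+T)$ and $\eta>0$ there is $W_*\in\R$ such that, for all $\lambda>0$,
\begin{align*}
\bar\mu\big(\{(t,y)\in(a,t_*)\times D_1:\log v>W_*+\Lambda\lambda\}\big)&\le C/\lambda,\\
\bar\mu\big(\{(t,y)\in(t_*,a+T)\times D_1:\log v<W_*-\Lambda\lambda\}\big)&\le C/\lambda .
\end{align*}
\end{lemma}

\begin{proof}
Let $g=\ell(u)=\log v$, and let $\phi_k$ be a weight for $(D_k,\rho_k,\frac18)$. By \eqref{eq:ell},
\[
J_k:=\int\phi_k|\ell''(u)|\,d\Gamma_t(u)\ge\int\phi_k\,d\Gamma_t(g)\ge\Lambda^{-1}\Gamma(g)(D_k).
\]
Since $u$ is locally bounded, \eqref{eq:time} and \eqref{eq:chain} give
\[
\frac d{dt}\int g\phi_k\,d\mu=J_k-\eo(g,\phi_k)-\e_t(1,u\ell'(u)\phi_k).
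\]
Apply \eqref{eq:phi} to $f=(1+u\ell'(u))^{1/2}$ and to $f=1$. By the last inequality in \eqref{eq:ell},
\[
|\e_t(1,u\ell'(u)\phi_k)|\le\tfrac14J_k+C\Lambda\mu(B)/\Psi(\rho_k).
\]
We treat $\eo(g,\phi_k)$ by polarization. Let $c_g=c_{g(t)}$ be as in Proposition \ref{prop:wPI}, let $0<\alpha\le1$, and put $h=\alpha(g-c_g)/\Lambda$. Since $\eo(1,\cdot)=0$,
\[
\eo(g,\phi_k)=\frac\Lambda{4\alpha}\big(\eo((1+h)^2,\phi_k)-\eo((1-h)^2,\phi_k)\big).
\]
Thus \eqref{eq:phi} with $f=|1\pm h|$ yields
\[
|\eo(g,\phi_k)|\le\frac{J_k}{16}+\frac C{\Psi(\rho_k)}\Big(\frac{\Lambda\mu(B)}\alpha+\frac\alpha\Lambda\int_{D_{k+1}}|g-c_g|^2d\mu\Big).
\]

Set $\phi=\sum b^k\phi_k$ and $S(t)=\sum b^k\Gamma(g)(D_k)$. Integrate in time, multiply by $b^k$ and sum. We have $\sum b^k/\Psi(\rho_k)\le C/T$. By Proposition \ref{prop:wPI}, the terms containing $|g-c_g|^2$ sum to at most $C\alpha S(t)/\Lambda$. For a sufficiently small $\alpha$, independent of $\Lambda$, we therefore get
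\[
\Big[\int g\phi\,d\mu\Big]_{t_1}^{t_2}\ge\int_{t_1}^{t_2}\Big(\frac{S(t)}{4\Lambda}-\frac{C\Lambda\mu(B)}T\Big)dt,\qquad t_1<t_2 .
\]
Note that $b1_{D_1}\le\phi\le C1_B$, so $\int\phi\,d\mu$ is comparable to $\mu(B)$. Let $W(t)=\int g\phi\,d\mu/\int\phi\,d\mu$. Proposition \ref{prop:wPI} also gives
\[
b\int_{D_1}|g-W|^2d\mu\le\int|g-c_g|^2\phi\,d\mu\le CT\,S(t).
\]
Put $\tilde g=g/\Lambda+C_1(t-t_*)/T$ and $\tilde W=W/\Lambda+C_1(t-t_*)/T$. For a suitable constant $C_1$,
\[
\tilde W(t_2)-\tilde W(t_1)\ge c\int_{(t_1,t_2)\times D_1}|\tilde g-\tilde W|^2d\bar\mu .
\]
In particular, the continuous function $\tilde W$ is non-decreasing. If $t>t_*$ and $\tilde g<\tilde W(t_*)-\lambda$, then $|\tilde g-\tilde W(t)|\ge\lambda+\tilde W(t)-\tilde W(t_*)$. So the set of such points in $(t_*,a+T)\times D_1$ has measure at most
\[
C\int_{(t_*,a+T)}\frac{d\tilde W(t)}{(\lambda+\tilde W(t)-\tilde W(t_*))^2}\le\frac C\lambda .
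\]
The case $t<t_*$ is symmetric. Since $|\tilde g-g/\Lambda|\le C_1$ and $\bar\mu(Q)=1$, the lemma follows with $W_*=W(t_*)$.
\end{proof}

We use the Bombieri--Giusti lemma in Moser's form \cite[Lemma 3]{Mos71}; see also \cite[Lemma 5.2]{L}.

\begin{lemma}\label{lem:BG}
Let $U_\sigma$, $0\le\sigma\le1$, be increasing measurable sets with $\bar\mu(U_1)\le1$, and let $f\ge0$ be bounded and measurable on $U_1$. Suppose that
\[
\sup_{U_{\sigma'}}f^p\le\frac C{(\sigma-\sigma')^{N_2}}\int_{U_\sigma}f^pd\bar\mu,\qquad\bar\mu(U_1\cap\{\log f>\lambda\})\le\frac C\lambda
\]
for all $0\le\sigma'<\sigma\le1$, $0<p\le1$ and $\lambda>0$. Then $\sup_{U_0}f$ is bounded by a constant depending only on $C$ and $N_2$.
\end{lemma}

\subsection{The Harnack inequality for time-dependent forms}
By Remark \ref{rem:Lierl}, the following theorem contains \cite[Theorem 5.3]{L}.

\begin{theorem}\label{thm:PHI}
Suppose that Assumption \ref{as:1} holds, and that {\rm VD, wPI($\Psi$), Conn} and Assumption \ref{as:2} hold around $B=B(x,r)$. Let $0<\delta<1$ and $0<\tau_1<\tau_2<\tau_3<\tau_4\le1$, and let $Q,Q^\pm$ be as in \eqref{eq:cyl}. Then every non-negative local weak solution $u$ in $Q$ satisfies
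\[
\sup_{Q^-}u\le e^{C\Lambda}\inf_{Q^+}u .
\]
The constant $C$ depends only on $\delta$, $\tau_1$, $\tau_3-\tau_2$ and the constants \eqref{eq:data}.
\end{theorem}

\begin{proof}
As $C$ will not depend on $\tau_4$, we may assume $\tau_4<1$. Let
\[
t_*=a+\tfrac12(\tau_2+\tau_3)T,\qquad\theta=\min\{\tfrac14(1-\delta),\tfrac12\tau_1,\tfrac12(\tau_3-\tau_2)\}.
\]
Fix $\eta>0$, and take $W_*$ from Lemma \ref{lem:log}. Consider $f=(ue^{-W_*})^{1/\Lambda}$ on the sets $U_\sigma=(Q^-)^{\sigma\theta}$, with $U_0=Q^-$. By Theorem \ref{thm:MV}, Lemma \ref{lem:log} and $u\le v$, Lemma \ref{lem:BG} applies with constants independent of $\Lambda$ and $\eta$. It also applies to $f=(e^{W_*}/v)^{1/\Lambda}$ on $U_\sigma=(Q^+)_-^{\sigma\theta}$, with $U_0=Q^+$. Hence
\[
\sup_{Q^-}u\le C^\Lambda e^{W_*}\le C^{2\Lambda}\inf_{Q^+}v\le C^{2\Lambda}\big(\inf_{Q^+}u+\eta\big).
\]
Let $\eta\to0$.
\end{proof}

\subsection{Characterization and sharpness}
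We say that PHI($\Psi$) holds if, for every choice of $\delta,\tau_1,\dots,\tau_4$, there is $C$ such that $\sup_{Q^-}u\le C\inf_{Q^+}u$ for all $a$, all balls, and all non-negative local weak solutions in $Q$. For unbounded $X$ this is the definition in \cite{L}. For bounded $X$ we include the large balls as well.

\begin{theorem}\label{thm:char}
Suppose that all balls in $X$ are precompact. The following are equivalent.
\begin{enumerate}
\item[(i)] $(\e^*,\F)$ satisfies {\rm PHI($\Psi$)}.
\item[(ii)] {\rm VD, Cap($\Psi$), wPI($\Psi$)} and {\rm Conn} hold on $X$.
\item[(iii)] {\rm VD} and {\rm Cap($\Psi$)} hold on $X$, and for each $\epsilon>0$ there is a metric $d'$ with $d\le d'\le(1+\epsilon)d$ for which {\rm PI($\Psi$)} holds on $X$.
\item[(iv)] {\rm VD} and {\rm Cap($\Psi$)} hold on $X$, and so does {\rm wPI($\Psi$)} with each dilation $A>1$.
\item[(v)] For each $\Lambda\ge1$, every measurable family of symmetric strongly local regular Dirichlet forms $(\e_t,\F)$ with $\Lambda^{-1}\e^*\le\e_t\le\Lambda\e^*$ satisfies {\rm PHI($\Psi$)} with constant $e^{C\Lambda}$. Here $C$ is independent of $\Lambda$ and of the family.
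\end{enumerate}
Under these conditions, every family satisfying Assumptions \ref{as:1} and \ref{as:2} on $X$ satisfies {\rm PHI($\Psi$)}.
\end{theorem}

\begin{proof}
Theorem \ref{thm:metric} gives (ii)$\Rightarrow$(iii). The inclusions
\[
B(x,r)\subset\{d'(x,\cdot)<(1+\epsilon)r\}\subset B(x,(1+\epsilon)r)
\]
give (iii)$\Rightarrow$(iv), and Lemma \ref{lem:conn}(i) gives (iv)$\Rightarrow$(ii).

For the forms in (v), the comparison of forms passes to the energy measures \cite{Mosco94}, and the left side of \eqref{eq:Lierl} vanishes. So (ii)$\Rightarrow$(v) follows from Lemmas \ref{lem:CS} and \ref{lem:compare} and Theorem \ref{thm:PHI}. That theorem also gives the last assertion, and (v)$\Rightarrow$(i) is trivial.

It remains to prove (i)$\Rightarrow$(ii). If a ball splits into non-empty open sets $U$ and $U'$, then $1_U$ is a stationary solution in that ball. It violates PHI($\Psi$) for $\delta$ close to $1$. This proves Conn. The other three conditions follow by standard arguments (cf.\ \cite{SC92,BGK12,GHL15}), which we include because VD is not assumed.

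Let $P_t$ be the semigroup of $\e^*$, and $P_t^B$ that of its part on $B=B(x,r)$. The function equal to $1$ for $t\le0$ and to $P_t^B1_B$ for $t>0$ is a local weak solution in $\R\times B$, and it is non-increasing in $t$. PHI($\Psi$) with $a=-\Psi(r)/2$ gives
\begin{equation}\label{eq:surv}
P_t^B1_B\ge c_\delta\quad\text{on }\delta B,\qquad0<t\le\Psi(r)/4 .
\end{equation}
Apply PHI($\Psi$) to $P_t1_B\ge P_t^B1_B$ in $B(x,4r)$, with $a=0$, $\delta=\frac12$ and $\tau_2=4^{-1-\beta_2}/C_\Psi$. We get $P_t1_B\ge c$ on $B(x,2r)$ for some $t$. Since $\int P_t1_B\,d\mu\le\mu(B)$, VD follows.

Next take $r=3s/2$, $\delta=5/6$ and $t=\Psi(r)/4$ in \eqref{eq:surv}. The function $1\wedge(c_\delta^{-1}P_t^B1_B)\in\F^0(B)$ equals $1$ on $B(x,5s/4)$. By the spectral theorem its energy is at most $C\mu(B)/t$. By regularity, it is a limit in $\F$ of continuous cutoff functions for $B(x,s)$. This proves Cap($\Psi$).

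Finally, let $0\le h\in L^2$ vanish outside $\frac12B$. By symmetry and \eqref{eq:surv} for $\frac34B$, we have $\int_{\frac34B}P_s^Bh\,d\mu\ge c\int h\,d\mu$ for $s\le c\Psi(r)$. Then PHI($\Psi$) with $\delta=\frac34$ gives
\begin{equation}\label{eq:lower}
P_t^Bh\ge\frac c{\mu(B)}\int h\,d\mu\quad\text{on }\tfrac12B,\qquad t=\Psi(r)/2 .
\end{equation}
For $\zeta>0$, the regular Dirichlet form $\Gamma(f)(B)+\zeta\Gamma(f)(X\setminus B)$ on $\F$ has the same part on $B$ as $\e^*$. Its semigroup $P_t^\zeta$ therefore dominates $P^B_t$. By the spectral theorem, the Markov property and \eqref{eq:lower},
\[
\Gamma(f)(B)+\zeta\Gamma(f)(X\setminus B)\ge\frac{\langle f-P_t^\zeta f,f\rangle}t\ge\frac c{t\mu(B)}\int_{\frac12B}\int_{\frac12B}(f(y)-f(z))^2d\mu(y)\,d\mu(z).
\]
Letting $\zeta\to0$ and using VD, we obtain wPI($\Psi$) with $A=2$.
\end{proof}

\begin{remark}
For each metric $d'$ in (iii), condition (ii) holds again, and hence so does PHI($\Psi$). By \cite[Proposition 5.8]{L}, the cutoff Sobolev inequality on annuli then holds for $d'$. Thus every metric satisfying PHI($\Psi$) is a bi-Lipschitz limit of metrics satisfying all the geometric hypotheses of \cite{L}.
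\end{remark}

\begin{proposition}\label{prop:sharp}
Suppose that the conditions of Theorem \ref{thm:char} hold and that $B(x,2r)\ne X$. For every $\Lambda\ge1$, the form $\Lambda\e^*$ has a non-negative local weak solution in $Q$ with
\[
\sup_{Q^-}u\ge e^{c(\tau_4-\tau_1)\Lambda}\inf_{Q^+}u>0,
\]
where $c>0$ is independent of $x$, $r$ and $\Lambda$.
\end{proposition}

\begin{proof}
Since $X$ is connected, there is $y$ with $d(x,y)=2r$. Functions in $\F^0(B)$ vanish on $B(y,r)$. So VD and wPI($\Psi$) on $B(x,3r)$ show that the bottom of the Dirichlet spectrum of $B$ satisfies $\lambda_1\ge c/\Psi(r)$. By \eqref{eq:pseudo}, applied in a larger ball, the embedding $\F^0(B)\subset L^2(B)$ is compact. Hence there is a ground state $h\ge0$. By PHI($\Psi$) with $\delta$ close to $1$, it is bounded away from $0$ on every smaller concentric ball. Take $u=e^{-\Lambda\lambda_1t}h$.
\end{proof}

\section{Construction of a counterexample}\label{sec:example}

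\begin{theorem}\label{thm:example}
Let $X=\R^3$, with Lebesgue measure and $\e^*(f,f)=\int|\nabla f|^2$, and let $0<\epsilon\le\frac12$. There is a translation invariant metric $d$ with
\[
|x-y|\le d(x,y)\le(1+\epsilon)|x-y|
\]
such that {\rm PHI($\Psi$)} holds with $\Psi(r)=r^2$, but for every $d$-ball $\Omega$ and every $C<\infty$ there is $f\in\F$ with
\[
\int_\Omega|f-f_\Omega|^2>C\int_\Omega|\nabla f|^2 .
\]
\end{theorem}

The metric $d^{2/\beta}$ has the same balls, so it gives a counterexample with $\Psi(r)=r^\beta$ for each $\beta\ge2$. We use the classical device of rooms and passages \cite{CH37}. The work lies in attaching them to balls of every radius without violating the triangle inequality. In this section, $\mathbb B(p,s)$ denotes a Euclidean ball.

Let $\Phi(t)=t+\epsilon t/(1+t)$. Since $\Phi$ is strictly concave, the function
\[
\Delta(t)=\min\big\{\Phi(t)-t\Phi'(t),\ \tfrac12\big(\Phi(t)+\Phi(t/8)-\Phi(9t/8)\big)\big\}
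\]
is positive and increasing on $(0,\infty)$.

\begin{lemma}\label{lem:subadd}
Let $n:\R^3\to\R$ be an even function such that
\begin{enumerate}
\item[(a)] $\Phi(|z|)-\Delta(|z|)\le n(z)\le\Phi(|z|)$ for all $z$;
\item[(b)] for each $a>0$, $n$ is $\Phi'(a/4)$-Lipschitz on $\{|z|\ge a\}$.
\end{enumerate}
Then $d(x,y)=n(x-y)$ is a metric, and $|z|\le n(z)\le(1+\epsilon)|z|$.
\end{lemma}

\begin{proof}
By (a), $|z|\le|z|\Phi'(|z|)\le n(z)\le(1+\epsilon)|z|$. Let $0<|y|\le|x|$. If $|y|\le|x|/8$, then (b) with $a=|x|/2$ gives
\[
n(x+y)-n(x)\le\Phi'(|x|/8)|y|\le\Phi'(|y|)|y|\le n(y).
\]
If $|y|>|x|/8$, then concavity gives $\Phi(|x|)+\Phi(|y|)-\Phi(|x|+|y|)\ge2\Delta(|x|)$. By (a), $n(x)+n(y)\ge\Phi(|x|+|y|)\ge n(x+y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
\textbf{Step 1: one room.} Let $k\ge1$ be an integer, $I_k=[1/(2k),k]$, and
\[
A_k=\max_{t\in I_k}\frac{6\Phi'(t/2)}{\Phi'(t/2)-\Phi'(t)}\ge6 .
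\]
Let $s=s_k>0$ be so small that $A_ks\le1/(4k)$ and $2A_ks\le\Delta(1/(4k))$. For $p=t\omega$ with $t\in I_k$ and $|\omega|=1$, put
\begin{gather*}
E_p=[p,p+4s\omega]\cup\overline{\mathbb B}(p+4s\omega,s),\qquad\mathbb B_p=\mathbb B(p,A_ks),\\
n_p(z)=\Phi(t)+\Phi'(t/2)\operatorname{dist}(z,E_p).
\end{gather*}
We have $\Phi(|z|)\le\Phi(t)+\Phi'(t)|z-p|$ and $\operatorname{dist}(z,E_p)\ge|z-p|-5s$. Therefore
\begin{equation}\label{eq:outside}
n_p(z)\ge\Phi(|z|)\qquad\text{for }z\notin\mathbb B_p .
\end{equation}
For $z\in\mathbb B_p$, we have $t/2\le|z|\le2t$, and hence
\begin{equation}\label{eq:inside}
n_p(z)\ge\Phi(t)\ge\Phi(|z|)-2A_ks\ge\Phi(|z|)-\Delta(|z|).
\end{equation}

\textbf{Step 2: placing the rooms.} Choose pairwise disjoint open caps $S_k$ in the open upper unit hemisphere, and a closed cap $S_k'\subset S_k$ with non-empty interior. For given $k$, let $w=s^{5/2}$ and $m=\lceil2A_ks/w\rceil$. As $s\to0$, the number $m$ has order $s^{-3/2}$. On the other hand, $S_k'$ contains on the order of $s^{-2}$ points at mutual distances at least $4kA_ks$. Taking $s_k$ small, we can thus choose $m$ such points $\omega_0,\dots,\omega_{m-1}$. Let
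\[
\mathcal P_k=\{\pm jw\,\omega_{j\bmod m}:\ j\in\Z,\ jw\in I_k\}.
\]
Points of $\mathcal P_k$ on the same ray are at least $mw\ge2A_ks$ apart. Points on different rays through $S_k$ are at least $4kA_ks/(2k)=2A_ks$ apart. For small $s_k$, the balls $\mathbb B_p$, $p\in\mathcal P_k$, lie in the cones over $\pm S_k$. So all the balls $\mathbb B_p$, $p\in\mathcal P=\bigcup_k\mathcal P_k$, are pairwise disjoint. Define
\[
n(z)=\min\big\{\Phi(|z|),\ \inf_{p\in\mathcal P}n_p(z)\big\}.
\]
This function is even, and it satisfies (a) by \eqref{eq:outside} and \eqref{eq:inside}. On $\{|z|\ge a\}$, only those $p$ with $2|p|\ge a$ affect the minimum, and for them $n_p$ is $\Phi'(a/4)$-Lipschitz. So (b) holds, and Lemma \ref{lem:subadd} provides the metric $d$.

\textbf{Step 3: the Harnack inequality.} Every $d$-ball is a translate of a set
\[
\Omega=\{n<\Phi(\rho)\}=\mathbb B(0,\rho)\cup\bigcup_{p\in\mathcal P,\ |p|<\rho}U_p,\qquad U_p=\{n_p<\Phi(\rho)\},
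\]
with $\rho>0$. Each $U_p$ is a connected neighborhood of $E_p$, and it contains $p\in\mathbb B(0,\rho)$. Thus Conn holds. VD, wPI($\Psi$) and Cap($\Psi$) are inherited from the Euclidean metric. Theorem \ref{thm:char} gives PHI($\Psi$).

\textbf{Step 4: failure of the Poincar\'e inequality.} Fix $\rho$, and let $k$ be any integer with $1/k\le\rho\le k$. There is $p=t\omega\in\mathcal P_k$ with $t<\rho\le t+w$. The set $U_p$ is the neighborhood of $E_p$ of width
\[
\frac{\Phi(\rho)-\Phi(t)}{\Phi'(t/2)}\le w<s .
\]
Hence $\overline{U_p}\subset\mathbb B_p$. By \eqref{eq:outside} and the disjointness of the balls, $\Omega\cap\mathbb B_p\subset\mathbb B(0,\rho)\cup U_p$.

Take $\chi\in\mathcal C_{\rm c}^\infty(\mathbb B_p)$ equal to $1$ on $U_p$, and set
\[
h(z)=(z-p)\cdot\omega,\qquad f=\chi\cdot\big(1\wedge(h/s-1)^+\big)\in\F .
\]
On $\mathbb B(0,\rho)$ we have $h<w<s$, so $f=0$ there. Thus $f=0$ on $\Omega\setminus U_p$. Within $\Omega$, the gradient of $f$ vanishes a.e.\ outside $U_p\cap\{s<h<2s\}$, which is a cylinder of length $s$ and radius at most $w$. Therefore
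\[
\int_\Omega|\nabla f|^2\le\pi w^2/s=\pi s^4 .
\]
On the other hand, $f=1$ on $\mathbb B(p+4s\omega,s)\subset\Omega$ and $f=0$ on $\mathbb B(0,s)\subset\Omega$. On one of these balls $|f-f_\Omega|\ge\frac12$, so $\int_\Omega|f-f_\Omega|^2\ge\pi s^3/3$. The ratio of the two integrals is at least $1/(3s_k)$, which tends to infinity with $k$.
\end{proof}

\end{document}
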